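\documentclass[11pt, reqno]{amsart}
\usepackage{fullpage, amsfonts, amsmath, amssymb, enumerate}

\newtheorem*{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rad}{rad}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\ba}{\mathbf{a}}

\title{Cell ideals and asymptotic rings for Hecke algebras from parabolic subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

\subsection{} Cell modules and canonical basic sets for Iwahori-Hecke algebras are usually extracted from Lusztig's asymptotic ring. With unequal parameters the construction of that ring depends on the conjectures P1--P15 of \cite[14.2]{Lu}, and above all on P1, P4 and P15. For finite Coxeter groups, Chlouveraki, Gordon and Griffeth obtained the modules and the basic sets without these conjectures, by means of rational Cherednik algebras \cite{CGG}. That tool is not available for a general Coxeter group.

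\subsection{} \label{main} This note looks for a substitute in the parabolic subgroups. We show that P1, P4 and P15 all follow from one estimate for products of \emph{standard} basis elements.

Let $(W,S)$ be a Coxeter system of finite rank, $L$ a positive integral weight function, and $\cH$ the Hecke algebra, with standard basis $\{T_w\}$ and Kazhdan-Lusztig basis $\{c_w\}$. Fix a family $\cP$ of subsets of $S$, containing $\emptyset$, such that P1--P15 hold in $W_I$ for each $I\in\cP$. The groups $W_I$ need not be finite. For instance, $\cP$ may contain every $I$ on which $L$ is constant \cite[\S 15]{Lu}, \cite{EW}, and every $I$ of type $F_4$ or $I_2(m)$ \cite{Ge2}. Write $\ba_I$ for the $\ba$-function of $W_I$.

Let $K=\Q(v)$, and let $\Lambda\subset K\cH$ consist of the elements whose coefficients in the standard basis are regular at $v=\infty$. Let $U_N$ be the two-sided ideal of $K\cH$ generated by the $c_u$ with $u\in W_I$, $I\in\cP$ and $\ba_I(u)\geq N$. Put
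$$\alpha(w)=\max\{N\in\Z : T_w\in v^{-1}\Lambda+U_N\}.$$
The estimate is
\begin{equation}\label{star}
T_xT_y\in v^{N-1}\Lambda+U_{N+1}\qquad\text{for all $x,y\in W$ and all $N>\alpha(x)$.}\tag{$*$}
\end{equation}
It involves the Kazhdan-Lusztig bases of the $W_I$, but not that of $W$.

\begin{theorem}
The following are equivalent.
\begin{enumerate}[(a)]
\item The estimate \eqref{star} holds.
\item P1 and P4 hold in $W$, and $\ba=\alpha$.
\end{enumerate}
When they hold, so do P7--P12, P14 and P15, and every two-sided cell of $W$ meets $W_I$ for some $I\in\cP$.
\end{theorem}

In particular, P15 is a consequence of P1 and P4 whenever $\ba=\alpha$. Under \eqref{star} we also construct cell modules and basic sets for every specialisation of $\cH$ in characteristic zero.

\subsection{} This falls short of the natural goal, a proof of P1--P15 for all weighted Coxeter groups. The theorem is a reduction: we do not establish \eqref{star} for any new group, and we do not obtain P2, P3, P5, P6 or P13, which concern the distinguished involutions. Nor do we know, even for equal parameters, whether $\ba=\alpha$ whenever $\cP$ is the family of finite parabolic subgroups. For that family and $N>\max_I L(w_I)$, where $w_I$ is the longest element of $W_I$, the estimate is Lusztig's sharp boundedness conjecture. This has recently been proved by Hu and Xue \cite{HX}, who also report independent proofs by Tang and by Gan, Tang and Xie.

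\subsection{} The closest earlier work is that of Xie \cite{Xie} on right-angled groups and groups with complete graph, and of Gao and Xie \cite{GX} on hyperbolic groups of rank three. From it we take the decreasing induction on $\ba$-values and the use of an approximate trace on quotients of $\cH$. Those papers combine degree estimates with a factorisation formula for $c_w$ and a detailed study of reduced words. Proposition \ref{constant} below does the job of that formula in any Coxeter group, and so leaves only a degree estimate to be proved.

We also rely on Geck's induction of cells \cite{Ge1}. Lemma \ref{relative} is in the spirit of the extension of cellular maps by Bonnaf\'e and Geck \cite{BG}. There are other criteria for Lusztig's conjectures, due to Geck for finite groups \cite{Ge2} and to Guilhot and Parkinson \cite{GP}. These require a supply of representations of $\cH$ itself, which ours does not.

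\subsection{} Section 2 fixes notation, and Section 3 treats modules induced from the cells of a parabolic subgroup. The main argument is in Section 4. In Section 5 we deduce the theorem, together with a variant expressed through factors of reduced words. Section 6 is about cell modules and basic sets.

\section{Hecke algebras and cells}

\subsection{Notation} We use the conventions of \cite{Lu}, over $A=\Q[v,v^{-1}]$. So $(T_s-v^{L(s)})(T_s+v^{-L(s)})=0$, and $c_w=\sum_y p_{y,w}T_y$ is the unique bar-invariant element of $T_w+\sum_y v^{-1}\Z[v^{-1}]T_y$. Write $c_xc_y=\sum_z h_{x,y,z}c_z$ and
$$\ba(z)=\max_{x,y}\deg h_{x,y,z},\qquad \Delta(z)=-\deg p_{1,z}.$$
The function $\ba$ is bounded, and so is each $\ba_I$ \cite{CH}. Hence $U_N=0$ for large $N$, and $\alpha$ is bounded. Since $U_0=K\cH$, we have $\alpha\geq 0$. Let $\gamma_{x,y,z}$ be the coefficient of $v^{\ba(z)}$ in $h_{x,y,z^{-1}}$.

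The anti-involution $T_w\mapsto T_{w^{-1}}$ sends $c_w$ to $c_{w^{-1}}$. It shows that $\ba$ and $\alpha$ are invariant under inversion, and that $\gamma_{x,y,z}=\gamma_{y^{-1},x^{-1},z^{-1}}$.

The trace $\tau(T_w)=\delta_{w,1}$ satisfies $\tau(T_xT_y)=\delta_{xy,1}$. Therefore
\begin{equation}\label{trace}
\sum_z h_{x,y,z}\,p_{1,z}=\tau(c_xc_y)\in\delta_{xy,1}+v^{-1}\Z[v^{-1}].
\end{equation}

\subsection{Constants} \label{constants} Consider a subquotient of $\cH$ which has a basis consisting of the images of some of the $c_w$. The \emph{degree} of an element is the largest degree of its coefficients in this basis. An element is \emph{constant} if these coefficients lie in $\Q$. Every element is uniquely a finite sum $\sum_i v^i\xi_i$ with $\xi_i$ constant, and we call $\xi_i$ its \emph{$v^i$-coefficient}. The remark that we shall use repeatedly is that a bar-invariant element of degree at most $0$ is constant.

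\subsection{The conjectures} \label{conj} The properties that concern us are these.
\begin{itemize}
\item[P1.] $\ba(z)\leq\Delta(z)$.
\item[P4.] If $z'\leq_{LR}z$ then $\ba(z')\geq\ba(z)$.
\item[P7.] $\gamma_{x,y,z}=\gamma_{y,z,x}$.
\item[P8.] If $\gamma_{x,y,z}\neq0$ then $x\sim_Ly^{-1}$, $y\sim_Lz^{-1}$ and $z\sim_Lx^{-1}$.
\item[P9.] If $z'\leq_Lz$ and $\ba(z')=\ba(z)$ then $z'\sim_Lz$. The analogues for $\leq_R$ and $\leq_{LR}$ are P10 and P11.
\item[P12.] If $I\subseteq S$ and $y\in W_I$ then $\ba_I(y)=\ba(y)$.
\item[P14.] $z\sim_{LR}z^{-1}$.
\end{itemize}
Given P4, there is an $\cH$-bimodule with basis $\{c_w:\ba(w)=N\}$. On it, write left multiplication by $c_x$ as $\sum_iv^i\lambda_{x,i}$ and right multiplication by $c_y$ as $\sum_jv^j\rho_{y,j}$, where $\lambda_{x,i}$ and $\rho_{y,j}$ are $A$-linear and preserve constants. Then P15 states that every $\lambda_{x,i}$ commutes with every $\rho_{y,j}$, for all $N$ \cite[14.15]{Lu}.

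\section{Induction from a parabolic subgroup}

\subsection{} \label{local} In this section we fix $I\in\cP$ and $N\geq0$. Let $\cH_I$ be the Hecke algebra of $W_I$. Let $C^{\geq N}$ and $C^{>N}$ be its ideals spanned by the $c_u$ with $\ba_I(u)\geq N$ and $\ba_I(u)>N$ respectively, and set $B=C^{\geq N}/C^{>N}$. The letters $u,u'$ will denote elements of $W_I$ with $\ba_I$-value $N$.

Define $c_u\circ c_{u'}$ to be the $v^N$-coefficient of $c_uc_{u'}\in B$, and extend $A$-bilinearly. This is the multiplication of the asymptotic ring of $W_I$ in $\ba$-value $N$. It is associative, and P15 for $W_I$ gives
\begin{equation}\label{localP15}
h(\xi\circ\eta)=(h\xi)\circ\eta,\qquad(\xi\circ\eta)h=\xi\circ(\eta h)\qquad(\xi,\eta\in B,\ h\in\cH_I).
\end{equation}
By \cite[\S 18]{Lu} there are local units: for any finite subset of $B$ there is a constant $\epsilon\in B$, a signed sum of $c_d$ over finitely many distinguished involutions $d$, with $\epsilon\circ\xi=\xi=\xi\circ\epsilon$ on that subset.

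\subsection{} \label{geck} Let $W^I$ be the set of minimal length representatives for $W/W_I$. Geck has shown, for arbitrary $W$ and $L$, that if the $c_z$ with $z\in Z\subseteq W_I$ span a left ideal of $\cH_I$, then the $c_{xz}$ with $x\in W^I$ and $z\in Z$ span the left ideal of $\cH$ that it generates \cite{Ge1}. Thus
$$\cM=\cH C^{\geq N}/\cH C^{>N}=\cH\otimes_{\cH_I}B$$
has two bases, $\{T_x\otimes c_u\}$ and $\{c_{xu}\}$, with $x\in W^I$. The difference $T_xc_u-c_{xu}$ has negative degree, so both bases give the same notion of degree and the same leading coefficients. The bar involution of $\cH$ induces the map $h\otimes c_u\mapsto\bar h\otimes c_u$ on $\cM$.

The same statements hold for $\cM'=C^{\geq N}\cH/C^{>N}\cH=B\otimes_{\cH_I}\cH$, with bases $\{c_u\otimes T_{x^{-1}}\}$ and $\{c_{ux^{-1}}\}$.

\subsection{} \label{relative} By the second identity in \eqref{localP15}, the rule $\xi\cdot(\eta\otimes h)=(\xi\circ\eta)\otimes h$ defines an action of $(B,\circ)$ on $\cM'$. By the first,
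\begin{equation}\label{linear}
h(\xi\cdot m)=(h\xi)\cdot m\qquad(h\in\cH_I,\ \xi\in B,\ m\in\cM').
\end{equation}

\begin{lemma}
If $m\in\cM'$ is constant, then $c_u\cdot m$ is constant, and it equals the $v^N$-coefficient of $c_um$.
\end{lemma}

\begin{proof}
The operator $m\mapsto c_u\cdot m$ commutes with the bar involution. It does not raise degrees, as one sees in the basis $\{c_{u'}\otimes T_{x^{-1}}\}$. So it preserves constants, by \ref{constants}.

Choose a local unit $\epsilon$ with $\epsilon\cdot m=m$ and $c_u\circ\epsilon=c_u$. Then $c_um=(c_u\epsilon)\cdot m$ by \eqref{linear}, and $c_u\epsilon-v^Nc_u$ has degree less than $N$. The second claim follows.
\end{proof}

\section{Constant ideals}

\subsection{Truncations} \label{trunc} Let $N\geq0$. Call $Z\subseteq W$ an \emph{$N$-truncation} if $Z=Z^{-1}$, the $c_z$ with $z\in Z$ span a two-sided ideal $\cH_Z$, and the following hold.
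\begin{itemize}
\item[(T1)] $\deg h_{x,y,z}\leq N$ for all $x,y\in W$ and $z\notin Z$.
\item[(T2)] $\sum_{z\in Z}h_{x,y,z}\,p_{1,z}$ has negative degree for all $x,y\notin Z$.
\item[(T3)] $Z$ contains every $z\in W_I$ with $I\in\cP$ and $\ba_I(z)>N$.
\end{itemize}
Fix such a $Z$ and put $Q=\cH/\cH_Z$. This algebra has the basis $\{c_w:w\notin Z\}$, and $c_w=0$ in $Q$ for $w\in Z$. By unitriangularity, the images of the $T_w$ with $w\notin Z$ form a $\Q[v^{-1}]$-basis for the elements of degree at most $0$.

For constants $\xi,\eta\in Q$, let $\xi\circ\eta$ be the $v^N$-coefficient of $\xi\eta$, and extend $A$-bilinearly. By (T1) this product is associative, as one sees from the $v^{2N}$-coefficient of a triple product.

\subsection{} \label{cyclic} Define an $A$-linear form $\tau'$ on $Q$ by $\tau'(c_z)=p_{1,z}$ for $z\notin Z$. By \eqref{trace} and (T2),
\begin{equation}\label{approx}
\tau'(c_xc_y)\in\delta_{xy,1}+v^{-1}\Z[v^{-1}]\qquad(x,y\notin Z).
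\end{equation}
For $x,y,z\notin Z$, let $g_{x,y,z}$ be the coefficient of $c_{z^{-1}}$ in $c_x\circ c_y$. The following observation is Xie's \cite{Xie}.

\begin{lemma}
We have $g_{x,y,z}=g_{y,z,x}$.
\end{lemma}

\begin{proof}
By (T1) and \eqref{approx}, the coefficient of $v^N$ in $\tau'((c_xc_y)c_z)$ is $g_{x,y,z}$, while that in $\tau'(c_x(c_yc_z))$ is $g_{y,z,x}$.
\end{proof}

\subsection{} \label{constant} For $I\in\cP$, form $\cM$ and $\cM'$ as in \ref{geck}. By (T3) there are natural maps $\pi:\cM\to Q$ and $\pi':\cM'\to Q$. They send each Kazhdan-Lusztig basis element to a basis element or to zero. Their images are a left ideal $M_I$ and a right ideal $M_I'$ of $Q$, both spanned by basis elements.

Let $V_0$ be the $\Q$-span of the elements $\xi\circ\eta$, where $I\in\cP$ and $\xi\in M_I$, $\eta\in M_I'$ are constant. Set $V=AV_0$.

\begin{proposition}
\begin{enumerate}[(a)]
\item For $\xi\in M_I$, $\eta\in M_I'$ and $h\in\cH$ we have $h(\xi\circ\eta)=(h\xi)\circ\eta$ and $(\xi\circ\eta)h=\xi\circ(\eta h)$.
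\item $V$ is a two-sided ideal of $Q$, and $KV$ contains the image of $U_N$.
\item On $V_0$, each coefficient of left multiplication by $c_x$ commutes with each coefficient of right multiplication by $c_y$.
\item $\deg\tau'(\zeta)\leq-N$ for all $\zeta\in V_0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) By symmetry it suffices to prove the first identity, and we may assume that $\eta$ is constant. Lift $\eta$ to a constant $m\in\cM'$, and define $f:B\to Q$ by $f(\xi)=\pi'(\xi\cdot m)$. This map is $\cH_I$-linear by \eqref{linear}. By Lemma \ref{relative}, $f(c_u)=c_u\circ\eta$, which is constant. So $f$ extends to a homomorphism of left $\cH$-modules
$$F:\cM=\cH\otimes_{\cH_I}B\longrightarrow Q,\qquad h\otimes\xi\longmapsto hf(\xi),$$
and $F$ commutes with the bar involution.

The main point is that $F$ does not raise degrees. Fix $x\in W^I$, and let $\delta$ be the largest degree of the elements $F(T_x\otimes c_u)=T_x(c_u\circ\eta)$ as $u$ varies. If they are not all zero, this exists and is at most $N$, by (T1). Given $u$, choose $\epsilon$ as in the proof of Lemma \ref{relative}. Then $c_u\eta=f(c_u\epsilon)$, and hence
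\begin{equation}\label{key}
(T_xc_u)\,\eta=v^NF(T_x\otimes c_u)+\sum_{u'}b_{u'}F(T_x\otimes c_{u'})\qquad\text{with }\deg b_{u'}<N.
\end{equation}
Since $x\in W^I$, the element $T_xc_u$ has degree at most $0$. So the left side of \eqref{key} has degree at most $N$, by (T1). If $u$ is chosen to realise $\delta$, the right side has degree exactly $N+\delta$. Therefore $\delta\leq0$.

Now compare $v^N$-coefficients in \eqref{key} for arbitrary $u$. As $T_xc_u-c_{xu}$ has negative degree, we find that the $v^0$-coefficient of $F(T_x\otimes c_u)$ is $c_{xu}\circ\eta$. It follows from \ref{geck} that $F(c_{xu})$ has degree at most $0$ and has the same $v^0$-coefficient. But $F(c_{xu})$ is bar-invariant, so it is constant. Thus
$$F(c_{xu})=\pi(c_{xu})\circ\eta,$$
both sides being zero when $xu\in Z$. By $A$-linearity, $F(n)=\pi(n)\circ\eta$ for all $n\in\cM$. Since $F$ and $\pi$ are $\cH$-linear and $\pi$ maps onto $M_I$, the identity follows.

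(b) By (a), $V$ is an ideal. If $\ba_I(u)=N$, then $c_u=\epsilon\circ c_u\in V$ for a suitable local unit $\epsilon$. The remaining generators of $U_N$ vanish in $Q$, by (T3).

(c) By (a), a coefficient of left multiplication acts on $\xi\circ\eta$ by acting on $\xi$, and a coefficient of right multiplication acts on it by acting on $\eta$.

(d) Fix a constant $\eta\in M_I'$, and let $\delta$ be the largest degree of $\tau'(c_x\circ\eta)$ as $c_x$ runs over the basis of $M_I$. If these are not all zero, $\delta$ exists, because $\tau'$ has degree at most $0$ on constants. Choose a local unit $\epsilon$ with $\epsilon\circ\eta=\eta$. Its image in $Q$ lies in $M_I$, so (a) gives $c_x\eta=(c_x\epsilon)\circ\eta$. Now $c_x\epsilon\in M_I$ has degree at most $N$, with $v^N$-coefficient $c_x\circ\epsilon$. By associativity,
$$c_x\eta=v^N\,c_x\circ\eta+\sum_{x'}b_{x'}\,c_{x'}\circ\eta,\qquad\text{with }c_{x'}\in M_I,\ \deg b_{x'}<N.$$
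Apply $\tau'$, with $x$ chosen to realise $\delta$. The right side has degree $N+\delta$, and the left side has degree at most $0$ by \eqref{approx}. Hence $\delta\leq-N$.
\end{proof}

\section{The functions $\ba$, $\alpha$ and $\beta$}

\subsection{The induction} \label{induction} Assume \eqref{star}, and put $Z_N=\{w:\alpha(w)>N\}$. We prove the following two statements by decreasing induction on $N\geq-1$.
\begin{itemize}
\item[(i)$_N$] The $c_z$ with $z\in Z_N$ span a two-sided ideal of $\cH$, whose $K$-span contains $U_{N+1}$.
\item[(ii)$_N$] For $z\in Z_N$ we have $\ba(z)=\alpha(z)\leq\Delta(z)$. Moreover $\deg h_{x,y,z}<\ba(z)$ unless $\alpha(x)=\alpha(y)=\alpha(z)$.
\end{itemize}
For large $N$ they hold because $Z_N=\emptyset$ and $U_{N+1}=0$. Suppose that they hold for some $N\geq0$.

We check first that $Z=Z_N$ is an $N$-truncation. Condition (T3) follows from (i)$_N$, and (T2) from (ii)$_N$. For $x\notin Z$, apply \eqref{star} with $N+1$ in place of $N$. It shows that $T_xT_y$ has degree at most $N$ in $Q$, for every $y$. The images of these $T_x$ span the elements of degree at most $0$ over $\Q[v^{-1}]$, so (T1) holds.

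Next, suppose that $\alpha(x)<N$. Then \eqref{star} shows that $T_xT_y$ has degree less than $N$ in $Q$, so $c_x\circ c_y=0$ for all $y$. By Lemma \ref{cyclic},
\begin{equation}\label{support}
g_{x,y,z}\neq0\quad\Longrightarrow\quad\alpha(x)=\alpha(y)=\alpha(z)=N.
\end{equation}
In particular, $V_0$ lies in the span of the $c_w$ with $\alpha(w)=N$.

Conversely, let $\alpha(w)=N$. By the definition of $\alpha$ and Proposition \ref{constant}(b), there is an element $\zeta\in KV$ such that $c_w-\zeta$ has negative degree. Expand $\zeta$ in a $\Q$-basis of $V_0$, extended to a basis of the constants of $Q$. Its coefficients are regular at $v=\infty$, and evaluating them there gives $c_w\in V_0$. We conclude that
\begin{equation}\label{V}
V_0\text{ has the basis }\{c_w:\alpha(w)=N\}.
\end{equation}

Statement (i)$_{N-1}$ now follows from Proposition \ref{constant}(b). Let $\alpha(z)=N$. By (T1) we have $\ba(z)\leq N$, and equality holds because $c_z\in V_0$ occurs in some $c_x\circ c_y$. Proposition \ref{constant}(d) gives $\Delta(z)\geq N$. The last part of (ii)$_{N-1}$ is \eqref{support}, together with the fact that $h_{x,y,z}=0$ when $x$ or $y$ lies in $Z$. This completes the induction.

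The case $N=-1$ gives $\ba=\alpha$ and P1, and the statements (i)$_N$ give P4. So (a) implies (b) in Theorem \ref{main}.

\subsection{The other properties} \label{others} We continue to assume \eqref{star}. Property P15 is Proposition \ref{constant}(c), in view of \eqref{V}. Since $\rho_{y,N}$ is right $\circ$-multiplication by $c_y$ when $\ba(y)=N$, and likewise on the left, it gives
\begin{equation}\label{globalP15}
h(\xi\circ\eta)=(h\xi)\circ\eta,\qquad(\xi\circ\eta)h=\xi\circ(\eta h)\qquad(\xi,\eta\in V,\ h\in\cH).
\end{equation}

By \eqref{support}, $\gamma_{x,y,z}$ is zero unless $x,y,z$ have a common $\ba$-value $N$, and then it equals $g_{x,y,z}$. So Lemma \ref{cyclic} gives P7. If $\gamma_{x,y,z}\neq0$, then $z^{-1}\leq_Ly$. Also $\gamma_{x^{-1},z^{-1},y^{-1}}=\gamma_{z,x,y}\neq0$, so $y\leq_Lz^{-1}$. With P7 this gives P8.

For $\zeta\in V_0$, let $n(\zeta)$ be the coefficient of $v^{-N}$ in $\tau'(\zeta)$. By \eqref{approx} and Proposition \ref{constant}(d), $n(c_x\circ c_y)=\delta_{xy,1}$ when $\ba(x)=\ba(y)=N$. Hence $\xi\circ c_{z^{-1}}\neq0$ whenever $c_z$ occurs in $\xi\in V$.

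Suppose that $h_{x,z,z'}\neq0$ and $\ba(z)=\ba(z')=N$. Then $c_x(c_z\circ c_{z'^{-1}})=(c_xc_z)\circ c_{z'^{-1}}\neq0$ by \eqref{globalP15}. So $c_z\circ c_{z'^{-1}}\neq0$, and $z\sim_Lz'$ by P8. Together with P4 and inversion, this proves P9, P10 and P11.

For any $z$ we have $c_z\circ c_{z^{-1}}\neq0$, so $\gamma_{z,z^{-1},d}\neq0$ for some $d$. By P8, $z\sim_Rd^{-1}\sim_Lz^{-1}$, which is P14. If $z$ lies in a standard parabolic subgroup $W_I$, then so does $d$, and $h_{d,z,z}$ has degree $\ba(z)$ by P7. Thus $\ba_I(z)\geq\ba(z)$. The opposite inequality is clear, so P12 holds.

Finally, let $\ba(z)=N$. By \eqref{V}, $c_z$ occurs in some $c_{xu}\circ c_y$, with $I\in\cP$, $x\in W^I$ and $\ba_I(u)=N$. Then $z\sim_Rxu$ by P8. As $xu\leq_Lu$ and $\ba(u)=N$ by P12, we have $xu\sim_Lu$ by P9. So the two-sided cell of $z$ meets $W_I$.

\subsection{The converse} Assume (b) of Theorem \ref{main}, and put $Z_N=\{w:\ba(w)>N\}$. By P4, $\cH_{Z_N}$ is an ideal. Since $\ba_I\leq\ba$, condition (T3) holds and $U_{N+1}\subseteq K\cH_{Z_N}$. Condition (T1) is the definition of $\ba$.

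We show by decreasing induction on $N$ that if $\ba(z)=N$, then $\deg h_{x,y,z}<N$ unless $\ba(x)=\ba(y)=N$. The statement for larger values and P1 give (T2), so Lemma \ref{cyclic} applies to $Z_N$. If $g_{x,y,z}\neq0$, then $\ba(z)=N$ by the definition of $\ba$, and the lemma gives $\ba(x)=\ba(y)=N$ as well. This is the required statement.

It follows that $T_xT_y\in v^{N-1}\Lambda+K\cH_{Z_N}$ for $N>\ba(x)$. Let $\Lambda'=\Lambda\cap K\cH_{Z_N}$. Because $\alpha=\ba$, each $c_z$ with $z\in Z_N$ lies in $U_{N+1}+v^{-1}\Lambda'$. Iterating, $\Lambda'\subseteq U_{N+1}+v^{-r}\Lambda'$ for every $r$, and so $K\cH_{Z_N}\subseteq U_{N+1}+v^{N-1}\Lambda$. Hence \eqref{star} holds, and Theorem \ref{main} is proved. \qed

\subsection{Factors} \label{factors} In some groups the $\ba$-function can be read from reduced words, and the criterion then becomes more concrete. Call $u$ a \emph{factor} of $w$ if $w=xuy$ with $\ell(w)=\ell(x)+\ell(u)+\ell(y)$. Set
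$$\beta(w)=\max\{\ba_I(u):I\in\cP,\ u\in W_I\text{ is a factor of }w\},$$
and write $T_xT_y=\sum_zf'_{x,y,z}c_z$.

\begin{corollary}
Suppose that $\deg f'_{x,y,z}\leq\max\{\beta(x),\beta(z)-1\}$ for all $x,y,z\in W$. Then $\ba=\beta$, properties P1, P4, P7--P12, P14 and P15 hold, and every two-sided cell meets $W_I$ for some $I\in\cP$.
\end{corollary}

\begin{proof}
We run \ref{induction} with $\beta$ in place of $\alpha$. For $N>\beta(x)$, the hypothesis says that $T_xT_y$ has degree less than $N$ modulo the span of the $c_z$ with $\beta(z)>N$. This is all that was used of \eqref{star}. So the argument is unchanged, except for the proof that $c_w\in V_0$ when $\beta(w)=N$.

We prove that by induction on $\ell(w)$. If $w\in W_I$ and $\ba_I(w)=N$, then $c_w\in V_0$ by the proof of Proposition \ref{constant}(b). Otherwise, up to inversion, $w=sw'$ with $s\in S$, $w'<w$ and $\beta(w')=N$. Then $c_{w'}\in V_0$, and
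$$c_sc_{w'}=c_w+\sum_{y<w'}\mu^s_{y,w'}c_y$$
lies in $V$. So its $v^0$-coefficient lies in $V_0$. By \eqref{support}, every $c_y\neq0$ which occurs in that coefficient has $\beta(y)=N$, and so belongs to $V_0$ by induction. Hence $c_w\in V_0$.

This gives \eqref{V} and completes the induction. The arguments of \ref{others} now apply without change.
\end{proof}

\section{Cell modules and basic sets}

\subsection{} Assume \eqref{star}, or the hypothesis of Corollary \ref{factors}. Let $k$ be a field of characteristic zero, and let $\cH_q$ be the specialisation of $\cH$ at $v=q\in k^\times$. The \emph{level} of a simple $\cH_q$-module is the largest $\ba(w)$ such that $c_w$ acts on it by a non-zero map.

Fix $N$, and specialise the objects of Section 4 for $Z=\{w:\ba(w)>N\}$. Put
$$M=\sum_{I\in\cP}M_I,\qquad M'=\sum_{I\in\cP}M_I',\qquad R_N=M\cap M'.$$
These are subspaces of $V$ spanned by basis elements. Under $\circ$, the space $R_N$ is a ring, possibly without identity, and it \emph{does not depend on $q$}. By \eqref{globalP15}, $M$ is an $(\cH_q,R_N)$-bimodule and $M'$ is an $(R_N,\cH_q)$-bimodule. Moreover $V=M\circ M'$.

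Let $E$ be a simple $R_N$-module, by which we always mean one with $R_NE=E$. Its \emph{cell module} is
$$S_q(E)=M\otimes_{R_N}E.$$
For $\eta\in M'$ and $\xi\in M$, the ordinary product $\eta\xi$ lies in $R_N$. By \eqref{globalP15} there is therefore a pairing
$$M'\times S_q(E)\to E,\qquad\langle\eta,\xi\otimes e\rangle=(\eta\xi)e.$$
Its radical $\rad\subseteq S_q(E)$ is an $\cH_q$-submodule. Set $D_q(E)=S_q(E)/\rad$.

\subsection{} The proof of the next result follows the pattern familiar from cellular and affine cellular algebras \cite{GL}, \cite{KX}. It says that the $E$ with $D_q(E)\neq0$ form a basic set with respect to $\ba$.

\begin{proposition}
\begin{enumerate}[(a)]
\item $D_q(E)$ is zero or simple of level $N$, and every simple subquotient of $\rad$ has level less than $N$.
\item Every simple $\cH_q$-module of level $N$ is isomorphic to $D_q(E)$ for a simple $R_N$-module $E$, which is unique up to isomorphism.
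\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{globalP15}, we have $(\xi\circ\eta)s=\xi\otimes\langle\eta,s\rangle$ for $\xi\in M$, $\eta\in M'$ and $s\in S_q(E)$. So $V$ annihilates $\rad$. If $s\notin\rad$, then $Vs=S_q(E)$, because $E$ is simple. This proves (a).

Let $D$ be simple of level $N$. Inside the left $R_N$-module $\Hom_{\cH_q}(M,D)$, let $E_D$ be the submodule spanned by the maps $\xi\mapsto(\xi\circ\eta)d$, for $\eta\in M'$ and $d\in D$. It is non-zero, since $VD\neq0$.

Any non-zero $f\in\Hom_{\cH_q}(M,D)$ is surjective. Writing $d=f(\xi')$, we get
$$(\xi\circ\eta)d=f\big((\xi\circ\eta)\xi'\big)=f\big(\xi\circ(\eta\xi')\big).$$
Thus $E_D\subseteq R_Nf$ for every non-zero $f$. So $E_D$ is the unique simple submodule of $\Hom_{\cH_q}(M,D)$.

Evaluation gives a surjection $S_q(E_D)\to D$. Its kernel is contained in $\rad$, since every element outside $\rad$ generates $S_q(E_D)$. Also $\rad\neq S_q(E_D)$, since $VD\neq0$. Hence $D\cong D_q(E_D)$.

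Finally, if $D\cong D_q(E)$, then $e\mapsto(\xi\mapsto\xi\otimes e)$ is a non-zero homomorphism from $E$ to $\Hom_{\cH_q}(M,D)$. Therefore $E\cong E_D$.
\end{proof}

\end{document}
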